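# A short proof that the Virtual Index Mechanism is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakade, Lobel and Nazerzadeh proved that their Virtual Index Mechanism is revenue-optimal, periodic ex-post incentive compatible and individually rational in separable bandit environments. We prove the full theorem without an envelope theorem, a revenue equivalence theorem, a relaxed problem, or an induction over coupled runs. A counting formula gives each buyer's service dates, a telescoping sum shows that her first report is truthful, and one family of misreports bounds the revenue of every mechanism. Beyond basic integration theory we use only the classical Gittins index theorem, which the original proof also cites.

## 1. Previous proofs and what is new

The result is Theorem 4.1 of Kakade, Lobel and Nazerzadeh [1]. Their proof has three parts.

* **Revenue bound.** They pass to a relaxed problem in which the seller monitors all experience. They verify the hypotheses of the Milgrom–Segal envelope theorem [4] and derive a revenue equivalence formula in the manner of Myerson [5].
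* **Later reports.** They adapt the dynamic pivot argument of Bergemann and Välimäki [6].
* **First report.** They prove that the one-period allocation is monotone, apply the envelope theorem again, and compare two coupled runs of the auction by induction. They identify this part as the key one.

The journal version [2] treats dynamics beyond bandits, again by relaxation and the envelope theorem. Its separable values depend on the initial type through a single scalar factor, whereas [1] allows an additive term $A(\theta,\rho)$ with arbitrary dependence on the public state. Pavan, Segal and Toikka [3] obtain optimal bandit auctions for real-valued states from a dynamic envelope formula and an integral monotonicity condition. I know of no proof of the full theorem other than that of [1].

We keep the pivot argument, which we prove below, and replace the other two parts.

| Task | In [1] | Here |
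|---|---|---|
| Monotonicity | One-period lemma, then induction over two runs | Counting formula for service dates (§3.1) |
| First report | Envelope theorem | Telescoping sum (§3.3) |
| Revenue bound | Relaxed problem, envelope theorem, revenue equivalence | Quantile-rescaling misreport and Fatou's lemma (§3.4) |

No expected utility is ever differentiated. The proof also needs less regularity. The argument in [1] uses a derivative of the hazard rate, a second derivative of $A$, a uniform bound on $\partial v/\partial\theta$ and, implicitly, consistent tie-breaking. We need none of these.

The ingredients have precedents. Ordering plays by running minima of indices comes from the bandit literature, notably Mandelbaum [9] and Weber [10]. Adding local incentive constraints along a segment is in the spirit of Rochet [11] and Carroll [12]. The revenue argument draws on the quantile viewpoint of Bulow and Roberts [13] and on revenue bounds obtained by averaging incentive constraints, as in [14]. What is new is the resulting proof.

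## 2. The model, the mechanism and the theorem

### 2.1 Model

One item is offered at each date $t=0,1,2,\dots$, with discount factor $\delta\in(0,1)$. A *signing stage* precedes date $0$. In [1] the dates start at $1$ and signing is called "fictitious time $0$". We omit the buyer's subscript when possible.

Buyers $i=1,\dots,k$ have independent private types $\theta_i$, with distribution $F_i$, density $f_i$ and support $[0,\Theta_i]$. Each buyer also has an *experience* $x=(e,\rho)$ in an arbitrary measurable space, where $e$ is private and $\rho$ is public.

The experience starts at a known state. It makes a Markov transition when the buyer is served and is frozen otherwise. The transition law does not depend on the types. We may therefore draw independent Markov chains $X_{i,0},X_{i,1},\dots$ in advance, with $X_{i,n}$ being buyer $i$'s experience after $n$ services. We write $x_{i,t}$ for her experience at date $t$, and $q_{i,t}\in\{0,1\}$ for her allocation.

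Type $z$ values the item at $v_z(x)$. Utility is expected discounted value minus payments. A prime denotes the derivative with respect to the type. The remaining assumptions of [1] are as follows.

**(a)** The inverse hazard rate $h=(1-F)/f$ is finite and nonincreasing.

**(b)** Values have one of two forms:

* *additive:* $v_z=A(z,\rho)+B(e,\rho)$, with $A$ concave in $z$;
* *multiplicative:* $v_z=A(z)B(e,\rho)-C(\rho)$, with $A\ge0$ log-concave.

In both cases $A$ is differentiable and nondecreasing in $z$, and $B,C$ are bounded and nonnegative.

As in [1], functions and rules are measurable and the discounted sums defining the problem exist. Precisely, we require for every type $z$ and starting state $x$ that

$$\mathbb E_x\sum_{n\ge0}\delta^n\big(|v_z|+v_z'\big)(X_n)<\infty. \tag{1}$$

This is automatic in the multiplicative case. In the additive case it follows from finiteness of discounted values and the uniform bound on $v'$ used in [1].

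### 2.2 The Gittins theorem

An *arm* is a Markov chain with a reward function $\xi$ such that $\mathbb E_x\sum_n\delta^n|\xi(X_n)|<\infty$ for all $x$. Its *index* is

$$G(x)=\sup_{\tau\ge1}\frac{\mathbb E_x\sum_{n<\tau}\delta^n\xi(X_n)}{\mathbb E_x\sum_{n<\tau}\delta^n},$$

where $\tau$ ranges over stopping times. (The formula in [1] prints the expectation outside the ratio, but it is identified and used there as the Gittins index.)

A *bandit* consists of finitely many independent arms. At each date one arm is played. It pays its reward and moves, while the others stay fixed.

**Gittins theorem** ([7]; see [8] for general arms). *From any starting state, every policy that always plays an arm of highest index maximizes expected discounted reward among all nonanticipating policies.*

We call this maximum the *value* of the bandit.

### 2.3 The Virtual Index Mechanism

At signing each buyer reports a type $r$. This fixes her weights:

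$$\begin{array}{lll}
\text{additive:}&\alpha(r)=1,&\beta(r,\rho)=-h(r)A'(r,\rho);\\[2pt]
\text{multiplicative:}&\alpha(r)=1-h(r)A'(r)/A(r),&\beta(r,\rho)=(\alpha(r)-1)C(\rho).
\end{array}$$

A buyer of type $z$ who signed $r$ is treated as an arm with reward

$$\xi_{z,r}(x)=\alpha(r)v_z(x)+\beta(r,\rho)$$

and index $G_{z,r}$. A null arm $0$, with reward and index $0$, represents keeping the item.

In the multiplicative case, call $r$ *inactive* if $A(r)\le h(r)A'(r)$, that is, if $\alpha(r)$ is nonpositive or undefined. All other reports are *active*. The price below divides by $\alpha(r)$, so inactive reports need a convention, which [1] leaves implicit. We give such a buyer index $-\infty$ and omit her arm when computing bandit values. Wherever $\alpha(r)$ is defined, this only breaks ties in favor of the null arm, since her reward $\alpha(r)A(z)B-C$ is nonpositive.

**Allocation and prices.** At every date each buyer reports her type again, together with her private experience. The mechanism plays an arm of highest index, computed at the reported types and experiences. Ties are broken by any rule. If buyer $i$ is served, she pays

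$$p_t=\frac{(1-\delta)w_t-\beta(r_i,\rho_{i,t})}{\alpha(r_i)}, \tag{2}$$

where $w_t$ is the current value of the bandit without arm $i$, computed from the reports. The other buyers pay nothing.

**Signing fee.** Fix buyer $i$, and take her rivals' types to be their signing reports. Suppose she has type $z$, has signed $r$, and everyone is truthful from date $0$ on. Let $S(z,r)$ be her utility excluding the fee. For a function $\varphi$ of her experience, put

$$\mu_{z,r}(\varphi)=\mathbb E\sum_t\delta^tq_{i,t}\,\varphi(x_{i,t}),\qquad \mu_z=\mu_{z,z}.$$

The fee for signing $r$ is

$$S(r,r)-U(r),\qquad\text{where}\quad U(r)=\int_0^r\mu_z(v'_z)\,dz. \tag{3}$$

This is the charge $p_{i,0}$ of [1]. The integral is finite by (1), since a differentiable nondecreasing function is the integral of its derivative.

### 2.4 The theorem

A mechanism is *periodic ex-post incentive compatible* if truth-telling maximizes each buyer's continuation utility at signing and at every date. This must hold after any history and conditionally on the rivals' types and current experiences, provided the rivals are truthful from then on. The mechanism is *periodic ex-post individually rational* if this truthful continuation utility is always nonnegative.

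Call a direct mechanism *feasible* if, for each $i$ and almost every $\theta_i$, truth-telling is at the outset a best response to truthful rivals and gives nonnegative expected utility. Every mechanism that is incentive compatible and individually rational in the sense of [1] is feasible.

**Theorem.** *The Virtual Index Mechanism is periodic ex-post incentive compatible and periodic ex-post individually rational. It maximizes expected revenue among all feasible mechanisms.*

## 3. Proof

### 3.1 Service dates

In the additive and multiplicative cases, respectively,

$$\xi_{z,r}=v_z-h(r)A'(r,\rho),\qquad \xi_{z,r}=\alpha(r)A(z)B-C.$$

The function $h$ is nonnegative and nonincreasing. So is $A'$ in the first case, and so is $A'/A$ on $\{A>0\}$ in the second. Hence the active reports form an upper interval, and for active $r$ the reward $\xi_{z,r}$ is nondecreasing in $z$ and $r$. It follows that $G_{z,r}$ is nondecreasing in $z$ and $r$ everywhere.

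Suppose everyone is truthful after signing, and write $G_j$ for the index of arm $j$. Call the play of arm $j$ that follows its first $m$ plays *turn* $(j,m)$, and set

$$g_{j,m}=\min_{l\le m}G_j(X_{j,l}).$$

Fix buyer $i$. Let $T_n$ be the date of turn $(i,n)$, with $T_n=\infty$ if it never occurs.

**Lemma 1.** *With $j$ ranging over the arms other than $i$, including the null arm,*

$$n+\#\{(j,m):g_{j,m}>g_{i,n}\}\ \le\ T_n\ \le\ n+\#\{(j,m):g_{j,m}\ge g_{i,n}\}.$$

*Equality holds on the left if $i$ wins all ties, and on the right if she loses all ties.*

*Proof.* The date $T_n$, finite or not, equals $n$ plus the number of turns of other arms that occur while $(i,n)$ is pending.

If $(j,m)$ is such a turn, then each of $G_j(X_{j,0}),\dots,G_j(X_{j,m})$ has won against one of $G_i(X_{i,0}),\dots,G_i(X_{i,n})$. So $g_{j,m}\ge g_{i,n}$, strictly if $i$ wins all ties.

If $(j,m)$ is not such a turn and $T_n<\infty$, then $(i,n)$ occurs while $(j,m)$ is pending. By symmetry $g_{j,m}\le g_{i,n}$, strictly if $i$ loses all ties. ∎

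We have $\mu_{z,r}(\varphi)=\mathbb E\sum_n\delta^{T_n}\varphi(X_{i,n})$, with $\delta^\infty=0$. The bounds in Lemma 1 depend on $(z,r)$ only through $g_{i,n}$, which is nondecreasing in both. We can therefore read off the following.

**(M)** *Let $\varphi\ge0$. Among all tie-breaking rules, $\mu_{z,r}(\varphi)$ is smallest when $i$ loses all ties and largest when she wins all ties. Under either extreme rule it is nondecreasing in $z$ and $r$.*

### 3.2 Truthfulness after signing

This step is the pivot argument of [6].

**Lemma 2.** *At any date, after any history, truth-telling is optimal against truthful rivals. Its continuation utility is nonnegative and does not depend on the tie-breaking rule.*

*Proof.* An inactive buyer gets $0$ whatever she reports. So let $i$ be active, write $\alpha=\alpha(r_i)>0$, and restart the clock and the chains at the present date. Let $R_t$ be the reward of the arm played at date $t$, evaluated at its true type and experience. Let $\mathbb E_t$ condition on everything up to and including the allocation at date $t$.

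Whatever $i$ reports,

$$\alpha\, q_{i,t}\big(v_{\theta_i}(x_{i,t})-p_t\big)=R_t-w_t+\delta\,\mathbb E_tw_{t+1}. \tag{4}$$

Indeed, if $i$ is served, then the other arms are frozen, so $w_{t+1}=w_t$ and (4) restates (2). Otherwise the arm played has highest index in the bandit without $i$. The Gittins theorem then gives $w_t=R_t+\delta\,\mathbb E_tw_{t+1}$, and both sides of (4) vanish.

Multiply (4) by $\delta^t$, take expectations and sum. The terms in $w$ telescope. The boundary term tends to zero by (1), since

$$0\le\delta^N\mathbb Ew_N\le\sum_{j\ne i}\mathbb E\sum_m\delta^{\max(m,N)}|\xi_j(X_{j,m})|.$$

Thus $i$'s continuation utility equals

$$\frac1\alpha\Big(\mathbb E\sum_t\delta^tR_t-w_0\Big).$$

This is at most $(W-w_0)/\alpha$, where $W$ is the value of the whole bandit. By the Gittins theorem, truth-telling attains this bound under every tie-breaking rule. Finally $W\ge w_0$, because arm $i$ can be left unplayed. ∎

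### 3.3 Truthfulness at signing

Fix the rivals' types. By (3) and Lemma 2, a buyer of type $\theta$ who signs $r$ gets at most $S(\theta,r)-S(r,r)+U(r)$. Truth-telling gives her $U(\theta)\ge0$. So individual rationality holds, and incentive compatibility reduces to

$$S(\theta,r)-S(r,r)\le\int_r^\theta\mu_z(v'_z)\,dz. \tag{5}$$

The left side does not depend on tie-breaking. By (M), the right side is smallest when $i$ loses all ties if $\theta>r$, and when she wins all ties if $\theta<r$. It suffices to prove (5) under that rule, so we may assume $\mu$ is monotone.

Walk from $r$ to $\theta$ in $N$ equal steps. For a step from $a$ to $b$,

$$S(b,r)-S(a,r)\ \le\ \mu_{b,r}(v_b-v_a)\ \le\ \mu_b(v_b-v_a), \tag{6}$$

$$\int_a^b\mu_z(v_z')\,dz\ \ge\ \int_a^b\mu_a(v'_z)\,dz\ =\ \mu_a(v_b-v_a). \tag{7}$$

The first inequality in (6) follows from Lemma 2: after signing, type $a$ can imitate type $b$ and obtain $S(b,r)-\mu_{b,r}(v_b-v_a)$. The other two inequalities follow from (M). When $\theta>r$, we have $r\le a\le z\le b$ and $v_b-v_a\ge0$. When $\theta<r$, the order and the signs both reverse.

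Let $\omega_N(x)$ be the largest of the $N$ increments $|v_b(x)-v_a(x)|$. Subtract (7) from (6) and sum over the steps. The left side of (5) minus its right side is at most

$$\sum_{\text{steps}}(\mu_b-\mu_a)(v_b-v_a)\ \le\ \sum_{\text{steps}}\big|\mu_b(\omega_N)-\mu_a(\omega_N)\big|\ =\ \big|\mu_\theta(\omega_N)-\mu_r(\omega_N)\big|,$$

where both relations use the monotonicity of $\mu_z$.

The last quantity is at most $\mathbb E\sum_n\delta^n\omega_N(X_{i,n})$. For each $x$, uniform continuity of $z\mapsto v_z(x)$ gives $\omega_N(x)\to0$. Also $\omega_N\le v_\Theta-v_0$. By (1) and dominated convergence the bound tends to $0$, which proves (5).

Together with Lemma 2, this proves periodic ex-post incentive compatibility and individual rationality. In particular, the mechanism is feasible.

### 3.4 Revenue

Take any feasible mechanism and a buyer $i$. Under truthful play and conditionally on $\theta_i=z$, let $u(z)$ be her expected utility and let

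$$\nu_z(\varphi)=\mathbb E\sum_t\delta^tq_{i,t}\,\varphi(x_{i,t}).$$

**Lemma 3.** *For $z$ drawn from $F$,*

$$\mathbb E\,u(z)\ \ge\ \mathbb E\big[h(z)\,\nu_z(v'_z)\big]. \tag{8}$$

*Equality holds for the Virtual Index Mechanism.*

*Proof.* For the inequality we may assume $\mathbb Eu<\infty$. Type $y$ can claim type $z$ throughout while reporting her experiences truthfully. The law of experience does not depend on the type, so she then has the same distribution of allocations and payments as type $z$. Hence, for almost every $y$ and every $z$,

$$u(y)\ge u(z)+\nu_z(v_y-v_z). \tag{9}$$

For $0<\varepsilon<1$, define $y_\varepsilon\ge z$ by

$$1-F(y_\varepsilon)=(1-\varepsilon)(1-F(z)).$$

Then $F(y_\varepsilon)$ is uniform on $[\varepsilon,1]$. So $y_\varepsilon$ has the law $F$ conditioned on an event of probability $1-\varepsilon$. Consequently (9) holds almost surely at $y=y_\varepsilon$. Since $u\ge0$ almost surely, we also have $\mathbb Eu(y_\varepsilon)\le\mathbb Eu(z)/(1-\varepsilon)$. Averaging (9) therefore gives

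$$\mathbb E\,\nu_z\Big(\frac{v_{y_\varepsilon}-v_z}{\varepsilon}\Big)\le\frac{\mathbb Eu(z)}{1-\varepsilon}.$$

As $\varepsilon\to0$, we have $(y_\varepsilon-z)/\varepsilon\to h(z)$ wherever $F'(z)=f(z)>0$, hence almost surely. The quotient inside $\nu_z$ is thus nonnegative and tends to $h(z)v'_z$. Fatou's lemma gives (8).

For the Virtual Index Mechanism, fix the rivals' types. By (3) and Tonelli's theorem,

$$\mathbb E\,U(\theta_i)=\int_0^\Theta(1-F(z))\,\mu_z(v'_z)\,dz=\mathbb E\big[h(z)\mu_z(v'_z)\big].$$

Averaging over the rivals' types gives equality in (8). ∎

Let $\psi_z=v_z-h(z)v'_z$ be the virtual value. Revenue is total value minus total utility. So by Lemma 3 every feasible mechanism satisfies

$$\text{Revenue}\ \le\ \mathbb E\sum_t\delta^t\sum_iq_{i,t}\,\psi_{i,\theta_i}(x_{i,t}), \tag{10}$$

with equality for the Virtual Index Mechanism.

Given the types, the truthful allocation of any mechanism is a nonanticipating policy for the bandit with rewards $\psi_{i,\theta_i}$ and a null arm. The Virtual Index Mechanism always plays an arm of highest index in this bandit. Indeed, an active type has $\xi_{z,z}=\psi_z$. An inactive type has $\psi_z=(A(z)-h(z)A'(z))B-C\le0$, so its index never exceeds that of the null arm.

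By the Gittins theorem, the Virtual Index Mechanism therefore maximizes the right side of (10). It is revenue-optimal, and the theorem is proved. ∎

**Remark.** The misreport in (9) never falsifies an experience. So (10) also holds for a seller who observes all experiences, and such monitoring cannot raise the optimal revenue. This recovers Corollary 4.1 of [1].
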